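\documentclass[11pt]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.54cm]{geometry}

\newcommand{\tri}{\mathfrak{T}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Turaev-Viro invariants of 3-manifolds with bounded volume in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Turaev-Viro invariants $\tv_{r,q}$ are $\#P$-hard to compute for every
$r\geq 4$, even on hyperbolic $3$-manifolds. For general $r$, the known
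algorithms are efficient only when the input triangulation is small or has small
treewidth. We show that a hypothesis on the manifold alone is enough.

If $r$ is an odd prime power, then $\tv_{r,q}$ of a closed orientable hyperbolic
$3$-manifold of volume at most $V$ can be computed from an \emph{arbitrary}
triangulation with $n$ tetrahedra in time $(nr)^{O(Vr^2\log r)}$. For hyperbolic
homology spheres of volume at most $V$ we obtain a polynomial time algorithm for
\emph{every} $r$. When $r$ is a prime power it is polynomial in $r$ as well.

Moreover, given two such homology spheres, we decide in polynomial time whether
any of the infinitely many Turaev-Viro invariants distinguishes them. If one
does, then so does one whose degree $r$ is a prime of polynomial size.

Our algorithms neither simplify the triangulation nor find the hyperbolic
structure. They work modulo powers of primes, and geometry enters only in the
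proof that the residues determine the exact value.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Whether two triangulations describe the same $3$-manifold is decidable, but the
general algorithms are far too slow to be used. In practice, manifolds are told
apart by invariants. A standard choice is the family of \emph{Turaev-Viro
invariants} $\tv_{r,q}$ \cite{TV}, indexed by a degree $r\geq3$ and an auxiliary
integer $q$. They are sums over exponentially many colourings of the edges of a
triangulation, and the cost of these sums is the main limit on their use.

Burton, Maria and Spreer \cite{BMS} proved that degree three takes polynomial
time and that degree four is $\#P$-hard. They also gave an algorithm which is
linear in the number $n$ of tetrahedra and exponential in the treewidth of the
triangulation. Maria and Spreer \cite{MS15} cut the number of colourings to
$O(\lfloor r/2\rfloor^{n+1})$ for odd $r$ and $q=1$, and measured how well small
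degrees separate homology spheres from the $3$-sphere. They also proposed to
extend the efficient homological algorithm for $r=3$ to higher degrees. We now
know that this is impossible for general inputs, unless $\#P$ is easy. By
Galindo's dichotomy \cite{Galindo} every degree $r\geq4$ is $\#P$-hard, and by
Ennes and Maria \cite{EM} hardness persists for hyperbolic manifolds.

The cost of the algorithms above depends on the triangulation, and every
manifold has triangulations on which they are slow. One would like the cost to
be governed by the \emph{manifold}. This has been achieved with the first Betti
number as parameter for $r=4$ \cite{MS20}, and for the related Tambara-Yamagami
invariants \cite{DMS}. To our knowledge there is no such result for $\tv_{5,q}$,
or for general $r$. For hyperbolic manifolds the natural candidate for a
parameter is the volume. Indeed, Maria and Purcell \cite{MP} proved that a closed
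hyperbolic manifold $M$ has a triangulation of treewidth $O(\vol M)$. Their
construction starts from the hyperbolic structure, and it gives no efficient way
to reach that triangulation from the one we are handed.

In this article we show that bounded volume suffices, whatever the triangulation.
Fix $V$, and let $M$ be a closed orientable hyperbolic manifold of volume at most
$V$, given by any triangulation with $n$ tetrahedra.
\begin{enumerate}[(i)]
\item If $r$ is an odd prime power, then $\tv_{r,q}(M)$ can be computed in time
  $(nr)^{O(Vr^2\log r)}$ (Theorem~\ref{thm:primepower}).
\item If $M$ is a homology sphere, then for every $r$ it can be computed in time
  $(nr)^{c\,\omega(r)}$. Here $\omega(r)$ is the number of distinct primes
  dividing $r$, and $c$ depends only on $V$ (Theorem~\ref{thm:spheres}).
\item For two such homology spheres, one polynomial time test decides whether
  \emph{all} their Turaev-Viro invariants agree. If they do not, then they differ
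  at a prime degree that is polynomially bounded in $n$
  (Theorem~\ref{thm:compare}). The same holds for comparing $M$ with the
  $3$-sphere.
\end{enumerate}
For large $V$ these classes are infinite, since they contain all hyperbolic Dehn
fillings of a fixed cusped manifold (with trivial homology, in (ii) and (iii)).
We actually prove the results for Dehn fillings of any manifold with a bounded
number of tetrahedra. This also covers, for instance, Seifert fibred spaces with
bounded genus and a bounded number of exceptional fibres.

The idea behind (i) is as follows. Modulo the $d$-th power of the prime above
$p$, an invariant of degree $p^e$ can be computed in time $(nr)^{O(d)}$ for
\emph{every} triangulation (Section~\ref{sec:padic}). On the other hand, the
volume bounds all Galois conjugates of the invariant
(Section~\ref{sec:bounds}), so a precision $d$ independent of $n$ determines it.
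For (ii) and (iii) we show that on homology spheres of bounded volume, boundedly
many coefficients of the Ohtsuki series determine all the others, efficiently
(Section~\ref{sec:models}). We then pass from these coefficients to any degree
$r$, one prime factor at a time (Section~\ref{sec:algo}).

We rely on a good deal of earlier work. That quantum invariants of prime degree
are $p$-adic limits of finite type invariants is due to Ohtsuki \cite{Oh96},
Rozansky \cite{Roz}, and Cochran and Melvin \cite{CM00,CM01}, who use the
estimate of Kricker and Spence \cite{KS}. The integrality we need is due to
Habiro \cite{Hab08} and Le \cite{Le}. Passing between roots of unity one prime at
a time is Habiro's argument \cite{Hab04}, which we make quantitative. Truncated
link polynomials are known to be computable in polynomial time \cite{PP,BN}, and
our bound by Dehn filling follows Detcherry and Kalfagianni \cite{DK}. Closest in
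spirit is Kuperberg's use of Reidemeister torsion to identify a lens space from
an arbitrary triangulation \cite{Kup}.

The results have limits. They assume the bound on the volume and do not verify
it. The exponents grow with $V$, the constant $c$ is not explicit, and we make no
claim of practical speed. Since $\vol M=O(n)$, a running time polynomial in both
$n$ and $V$ in (i) is ruled out by the hardness results above, but a bound of the
form $f(V,r)\,n^{O(1)}$ remains open. So do degrees other than odd prime powers
for manifolds with non-trivial homology. We do not settle whether the
Turaev-Viro invariants detect the $3$-sphere.

\section{Background}
\label{sec:bg}

\subsection{Manifolds, triangulations, and drilled complexity}

Throughout, $M$ is a closed connected oriented $3$-manifold, $\Mbar$ is $M$ with
the opposite orientation, and $\tri$ is a generalised triangulation of $M$ with
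$n$ tetrahedra. A \emph{homology sphere} is an integral one. Running times count
bit operations, and elements of cyclotomic fields are given by their rational
coordinates. Implied constants are absolute unless stated otherwise.

The \emph{drilled complexity} $\kappa(M)$ is the least number of tetrahedra in a
triangulation of the exterior of a link in $M$. The link may be empty.

\begin{theorem}[J\o rgensen and Thurston, see \cite{KR,MP}]
\label{thm:JT}
If $M$ is hyperbolic, then $\kappa(M)=O(\vol M)$.
\end{theorem}

This is our only use of hyperbolic geometry. From now on we work with $\kappa$.

\subsection{Turaev-Viro invariants}
\label{ssec:tv}

Let $r\geq3$ and $0<q<2r$ with $\gcd(r,q)=1$. Put $\zeta=e^{i\pi q/r}$ and
$\xi=\zeta^2$, so that $\xi$ is a primitive $r$-th root of unity. We normalise
$\tv_{r,q}$ as in \cite{MS15}, so that $\tv_{r,q}(S^3)=|1-\xi|^2/2r$. Of the
definition we need only the following. The invariant is a sum over colourings of
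the edges of $\tri$ with $r-1$ colours. Each term is a product of one weight per
vertex, edge, triangle and tetrahedron. The vertex weight is $|1-\xi|^2/2r$. Every
other weight is a signed sum of at most $r$ quotients of products of $O(r)$
numbers $(\zeta^k-\zeta^{-k})/(\zeta-\zeta^{-1})$ with $0<k<r$. These numbers have
absolute value between $1/r$ and $r$, so
\begin{equation}
\label{eq:statesum}
|\tv_{r,q}(M)|\leq r^{O(rn)} .
\end{equation}

\subsection{Coloured Jones polynomials and surgery}
\label{ssec:jones}

We follow the conventions of \cite{Le}, with variable $t$. Put
$\{k\}=t^{k/2}-t^{-k/2}$, $[k]=\{k\}/\{1\}$ and $\{k\}!=\{1\}\cdots\{k\}$, and let
$\qbin{l}{k}=\{l\}!/(\{k\}!\,\{l-k\}!)$. Let $V_l$ be the $l$-dimensional
irreducible module of quantum $sl_2$. The coloured Jones polynomial
$J_L(V_{l_1},\dots,V_{l_m})$ of a framed link $L$ with $m$ components extends
multilinearly to polynomials in $V_2$, where the colour $V_2^{\,k}$ stands for $k$
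parallel copies coloured $V_2$. Raising the framing of a component coloured $V_l$
by one multiplies $J_L$ by $t^{(l^2-1)/4}$. We write $L^0$ for $L$ with all
framings set to zero, and call $L$ \emph{algebraically split} if all linking
numbers between distinct components vanish. Habiro's colours $P_k'=P_k/\{k\}!$ are
defined by
\begin{equation}
\label{eq:basis}
P_k=\prod_{i=1}^k\bigl(V_2-t^{(2i-1)/2}-t^{-(2i-1)/2}\bigr),
\qquad\text{and satisfy}\qquad
V_l=\sum_{k=0}^{l-1}\qbin{l+k}{2k+1}\{k\}!\,P_k' .
\end{equation}
For $\kk=(k_1,\dots,k_m)$ we write $|\kk|=\sum k_i$ and
$J_L(P'_\kk)=J_L(P'_{k_1},\dots,P'_{k_m})$.

Let $r$ be odd. To evaluate at $\xi$, we send $t^{1/4}$ to the $r$-th root of
unity whose fourth power is $\xi$. Define
\[
\br{L}=\sum_{l_i \text{ odd},\ 0<l_i<r}[l_1]\cdots[l_m]\,
J_L(V_{l_1},\dots,V_{l_m})\Big|_{t=\xi}.
\]
This number is invariant under handle slides. Let $G_\pm$ be its value on the
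unknot with framing $\pm1$, and let $D=\sqrt r/|1-\xi|$. Then $G_+G_-=D^2$, and
$G_-/G_+$ is a root of unity in $\Z[\xi]$. Suppose that $M$ is surgery on $L$, and
that the linking matrix has $\sigma_+$ positive, $\sigma_-$ negative and
$\sigma_0$ zero eigenvalues. The $SO(3)$ invariant of $M$ is
$\tau_M(\xi)=\br{L}/(G_+^{\sigma_+}G_-^{\sigma_-}D^{\sigma_0})$. We set
\begin{equation}
\label{eq:Z}
Z_\xi(M)=\tau_{M\#\Mbar}(\xi)=|\tau_M(\xi)|^2=|\br{L}|^2/D^{2m}.
\end{equation}
The Galois conjugates of $Z_\xi(M)$ are its values at the other primitive $r$-th
roots of unity.

\subsection{Classical results about quantum invariants}
\label{ssec:classical}

\begin{theorem}[Turaev and Walker, see \cite{Roberts,KM,DKY}]
\label{thm:split}
Let $r$ be odd, and let $q'\in\{1,2\}$ have the parity of $q$. Then
$\tv_{r,q}(M)=D^{-2}\,\tv_{3,q'}(M)\,Z_\xi(M)$.
\end{theorem}

The factor $\tv_{3,q'}(M)$ is computable in polynomial time \cite{BMS}, and
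$\tv_{3,2}(M)=|H_1(M,\F_2)|/2$.

\begin{theorem}[Habiro \cite{Hab04,Hab08}]
\label{thm:habiro}
Let $L$ be algebraically split.
\begin{enumerate}[(i)]
\item With $k=\max k_i$, we have
  $J_{L^0}(P'_\kk)\in\frac{\{2k+1\}!}{\{k\}!\{1\}}\,\Z[t^{\pm1/2}]$. In particular,
  it is divisible by $\{k\}!$, and for odd $r$ it vanishes at $\xi$ if
  $k>(r-3)/2$.
\item Suppose that all framings $f_i$ are $\pm1$, and let $X$ be the homology
  sphere obtained by surgery. Then
  \[
  I_X=\sum_{\kk}J_{L^0}(P'_\kk)\prod_{i=1}^m(-f_i)^{k_i}\,t^{-f_ik_i(k_i+3)/4}
  \]
  is an invariant of $X$ in the ring
  $\varprojlim_k\Z[t]/\bigl((1-t)\cdots(1-t^k)\bigr)$. Its value at any root of
  unity is the Witten-Reshetikhin-Turaev invariant of $X$.
\item An element of this ring is determined by its Taylor series at $t=1$.
\end{enumerate}
\end{theorem}

For a homology sphere $M$ we write $F_M=I_{M\#\Mbar}$. The Turaev-Walker theorem
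\cite{Roberts} for odd $q$, and Theorem~\ref{thm:split} for even $q$, give
\begin{equation}
\label{eq:tvF}
\tv_{r,q}(M)=\frac{|1-\xi|^2}{2r}\,F_M(\xi)\qquad\text{for all $r$ and $q$.}
\end{equation}

\begin{theorem}[Kricker and Spence \cite{KS}, see {\cite[Theorem 2.2]{CM01}}]
\label{thm:KS}
Let $z=V_2-[2]$. If $L$ is algebraically split with $m$ components, then
$J_{L^0}(z,\dots,z)$ vanishes at $t^{1/2}=1$ to order at least $4m/3$.
\end{theorem}

For odd $r$ and integers $f$ and $k\geq 0$, define
\[
w(f,k)=\sum_{l\text{ odd},\ 0<l<r}[l]\;t^{f(l^2-1)/4}\qbin{l+k}{2k+1}\{k\}!\,
\Big|_{t=\xi}\ \in\Z[\xi].
\]

\begin{theorem}[Le \cite{Le}; see also \cite{Oh96,Roz}]
\label{thm:le}
\begin{enumerate}[(i)]
\item If $\gcd(f,r)=1$ and $k\leq(r-3)/2$, then $w(f,k)\in G_+\Z[\xi]$.
\item A rational homology sphere $X$ with $|H_1(X)|=b$ has an \emph{Ohtsuki
  series} in $\Z[1/2b][[t-1]]$. If $\xi$ has prime order $p\nmid 2b$, then this
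  series converges $p$-adically at $t=\xi$ to $(\frac bp)\tau_X(\xi)$. If $b=1$, it
  is the Taylor series of $I_X$.
\end{enumerate}
\end{theorem}

For a rational homology sphere $M$, let $\sum_j\lambda_j(M)(t-1)^j$ be the Ohtsuki
series of $M\#\Mbar$. When $r$ is a power of a prime $p$, let $\pp$ be the ideal
$(1-\xi)$ of $\Z[\xi]$, and recall that $\pp^{\varphi(r)}=p\Z[\xi]$. The order of
$H_1(M\#\Mbar)$ is a square. So for $r=p\nmid 2|H_1(M)|$ we have
\begin{equation}
\label{eq:congr}
Z_\xi(M)\equiv\sum_{j<d}\lambda_j(M)(\xi-1)^j\pmod{\pp^d}.
\end{equation}
If $d\leq p-1$, then $\Z[\xi]/\pp^d=\F_p[t]/(t-1)^d$. In this range, knowing
$Z_\xi(M)$ modulo $\pp^d$ is the same as knowing
$\lambda_0(M),\dots,\lambda_{d-1}(M)$ modulo $p$.

\begin{theorem}[Ohtsuki \cite{Oh00}; see also \cite{Aarhus,KLO}]
\label{thm:lmo}
At $t=e^h$, the Ohtsuki series of $X$ is $|H_1(X)|^{-1}$ times the image of the
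\AA rhus integral of $X$ under the $sl_2$ weight system. This weight system sends
a trivalent graph with $2j$ vertices to a rational multiple of $h^j$.
\end{theorem}

\section{Turaev-Viro invariants modulo powers of a prime}
\label{sec:padic}

In this section we compute $p$-adic approximations to the invariants of odd prime
power degree. No assumption is made on $M$.

\subsection{From triangulations to algebraically split links}

All link diagrams carry the blackboard framing.

\begin{lemma}
\label{lem:chainmail}
Let $g=n+1$. From $\tri$ we can compute in polynomial time a diagram with
$O(n^2)$ crossings of a $2g$-component link $C$, such that surgery on $C$ gives
$M\#\Mbar$. Its linking matrix has the form
$\left(\begin{smallmatrix}0&A\\A^T&A'\end{smallmatrix}\right)$, where the
$g\times g$ matrix $A$ presents $H_1(M)$.
\end{lemma}

\begin{proof}
Thicken the dual graph of $\tri$ to a handlebody $H$ of genus $g$. Choose spanning
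trees of the dual graph and of the $1$-skeleton. The $g$ triangles not used by
the first tree give meridians $\alpha_i$ of $H$. The $g$ edges outside the second
tree give curves $\gamma_j$ on $\partial H$, the boundaries of their dual
$2$-cells. This is a Heegaard diagram of $M$.

Embed $H$ in $S^3$ by drawing the dual graph in the plane with $O(n^2)$ crossings.
Push the $\gamma_j$ slightly into $H$, and give all curves the framing induced by
$\partial H$. This is Roberts' chain-mail link, and surgery on it gives
$M\#\Mbar$ \cite{Roberts}. At most three strands follow each arc of the graph,
which gives the bound on crossings. The $\alpha_i$ form a zero-framed unlink, and
the linking number of $\alpha_i$ and $\gamma_j$ is the algebraic number of times
that $\gamma_j$ passes through the disc bounded by $\alpha_i$.
\qed\end{proof}

We need to control the effect of many handle slides on a diagram. The \emph{size}
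of a diagram is its number of crossings plus its number of local extrema. A
\emph{block} is a disc, containing no extrema, in which one bundle of parallel
strands crosses over another. A single crossing is a block. A diagram is in
\emph{finger position} if it ends at the bottom in a row of disjoint vertical
U-shaped arcs, one on each component, called \emph{fingers}. Any diagram can be
put in finger position at polynomial cost, by pulling an arc of each component
down over the rest.

In finger position we slide $L_i$ over $L_j$ as follows. Lengthen all fingers
through a new horizontal layer. Draw a parallel copy of $L_j$, on the side for
which its finger is nested inside that of $L_j$ and ends in the new layer. Join
the finger of $L_i$ to the finger of the copy by a flat band, which passes over
the strands in between. Attaching the band to the near or to the far strand of
the copy gives the two possible signs. The result is again in finger position.

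\begin{lemma}
\label{lem:slides}
Apply $u$ such slides to a diagram in finger position which has $m$ components
and size $W$, and whose crossings lie in $B$ blocks.
\begin{enumerate}[(i)]
\item The crossings of the result lie in at most $B+u$ blocks, and its size is
  $O(4^u(W+m))$.
\item If no slide is over a component that has itself been slid earlier, then the
  size is $O((u+1)^2(W+m))$.
\end{enumerate}
\end{lemma}

\begin{proof}
A parallel copy only widens the existing blocks, and it multiplies the size by at
most four. The band adds one block and increases the size by $O(m)$. This proves
(i).

For (ii), call a component \emph{fresh} if it has not been slid. Fresh components
gain no extrema, and they gain no crossings with themselves or with each other.
Each slide copies a fresh component, so it adds at most $2W+4$ crossings to any
given fresh component. Thus a fresh component always has $O((u+1)W)$ crossings
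and extrema, and each slide increases the size by $O((u+1)W+m)$.
\qed\end{proof}

For the rest of this section let $r=p^e$ with $p$ an odd prime, and let
$\beta=\dim H_1(M,\F_p)$.

\begin{proposition}
\label{prop:diagonal}
In time $(nr)^{O(1)}$ we can compute a diagram of an algebraically split link $L$
with $2g$ components such that $\br{L}=\br{C}$. Exactly $2\beta$ of its framings
are divisible by $p$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the linking matrix of $C$. As $p$ is odd, symmetric Gaussian
elimination finds an invertible matrix $U$ over $\Z/r$ with $U^T\Lambda U$
diagonal. The ring $\Z/r$ is local, so elimination with pivoting factors $U$ as
$\Pi U_1U_2U_3$, with $\Pi$ a permutation matrix, $U_1$ lower unitriangular, $U_2$
upper unitriangular, and $U_3$ diagonal. Omitting $U_3$ leaves $U^T\Lambda U$
diagonal.

Lift the entries of $U_1$ and $U_2$ to $\{0,\dots,r-1\}$. The matrix $\Pi$
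renumbers the components. We realise $U_1$ by at most $(2g)^2r$ slides, sliding
the first component over later ones, then the second over later ones, and so on.
Lemma~\ref{lem:slides}(ii) applies to this sequence. We treat $U_2$ in the same
way, in reverse order. We obtain a diagram of polynomial size with the same value
of $\br{\cdot}$, in which all linking numbers are divisible by $r$.

Inserting $r$ full twists into two parallel strands does not change $\br{\cdot}$.
To see this, fuse the two strands, coloured $V_k$ and $V_l$, into a strand
coloured $V_j$. A full twist then acts by $\theta_j/\theta_k\theta_l$, where
$\theta_j=\xi^{(j^2-1)/4}$, and this is an $r$-th root of unity. Inserting such
twists between the fingers makes all linking numbers zero. Each linking number is
at most the number of crossings, so the size remains polynomial.

Modulo $p$, the final linking matrix is congruent to $\Lambda$. Hence its corank
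is $\dim H_1(M\#\Mbar,\F_p)=2\beta$.
\qed\end{proof}

\subsection{Truncating the surgery formula}

\begin{lemma}
\label{lem:order}
Let $L$ be algebraically split and put $s=t^{1/2}$. Then $J_{L^0}(P'_\kk)$ is
divisible by $(s-1)^{\lceil|\kk|/3\rceil}$ in $\Z[s^{\pm1}]$.
\end{lemma}

\begin{proof}
Each factor of $P_k$ is $z$ plus a scalar which vanishes at $s=1$ to order at
least two. So $P_k$ is a combination of the powers $z^l$, $l\leq k$, in which the
coefficient of $z^l$ has order at least $2(k-l)$. Colouring the components by
$z^{l_1},\dots,z^{l_m}$ is the same as colouring a cable of $L^0$ with $\sum l_i$
components by $z$. This cable is algebraically split and zero-framed. By
Theorem~\ref{thm:KS}, the order of $J_{L^0}(P_\kk)$ is thus at least $4|\kk|/3$.
The product of the $\{k_i\}!$ has order exactly $|\kk|$. So $J_{L^0}(P'_\kk)$ has
order at least $|\kk|/3$, and it lies in $\Z[s^{\pm1}]$ by
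Theorem~\ref{thm:habiro}(i).
\qed\end{proof}

\begin{theorem}
\label{thm:padic}
The number $Y_\xi(M)=D^{2\beta}Z_\xi(M)$ lies in $\Z[\xi]$. For every $d\geq1$, it
can be computed modulo $\pp^d$ from $\tri$ in time $(nr)^{O(d)}$.
\end{theorem}

\begin{proof}
Let $L$ be the link of Proposition~\ref{prop:diagonal}, with framings $f_i$. We
have $Z_\xi(M)=\br{C}/(G_+^{\sigma_+}G_-^{\sigma_-}D^{\sigma_0})$, where
$\sigma_++\sigma_-+\sigma_0=2g$ and $\sigma_0$ is even. Since $D^2=G_+G_-$, it
follows that $Y_\xi(M)=\eta\,\br{L}/G_+^{2g-2\beta}$, where $\eta$ is a power of
$G_-/G_+$ that is computable from $C$. Expanding the colours by (\ref{eq:basis}),
and using Theorem~\ref{thm:habiro}(i), we find
\begin{equation}
\label{eq:Y}
Y_\xi(M)=\eta\sum_{0\leq k_i\leq(r-3)/2}J_{L^0}(P'_\kk)\Big|_{t=\xi}\
\prod_{p\nmid f_i}\frac{w(f_i,k_i)}{G_+}\ \prod_{p\mid f_i}w(f_i,k_i).
\end{equation}
By Theorems~\ref{thm:habiro}(i) and~\ref{thm:le}(i), every factor lies in
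$\Z[\xi]$. The numbers $w(f_i,k_i)$ and $G_+$ are computable in polynomial time.

At $\xi$, the variable $s=t^{1/2}$ becomes a primitive $r$-th root of unity, so
$s-1$ generates $\pp$. By Lemma~\ref{lem:order}, the terms with $|\kk|\geq3d$
vanish modulo $\pp^d$. At most $(2g+1)^{3d}$ terms remain. For each of them it
suffices to know $J_{L^0}(P'_\kk)$ modulo $(s-1)^d$. For this it suffices to know
$J_{L^0}(P_\kk)$ modulo $(s-1)^{4d}$, since we can then divide by the $\{k_i\}!$ as
power series in $s-1$.

Expanding $P_\kk$ in powers of $V_2$ writes $J_{L^0}(P_\kk)$ as a combination of at
most $2^{3d}$ Jones polynomials of cables of sublinks of $L^0$. Each cable has
$x=(nr)^{O(1)}$ crossings. Its Jones polynomial satisfies the skein relation
\[
s^2J_{+}-s^{-2}J_{-}=(s-s^{-1})J_{0},
\]
and is a power of $[2]$ on an unlink. At most $x$ crossing changes turn the
diagram into an unlink. Each of them produces one smoothed diagram, with a
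coefficient divisible by $s-1$. We recurse on the smoothed diagrams, and discard
those at depth $4d$. This visits at most $(x+1)^{4d}$ diagrams, and all integers
involved have a number of bits polynomial in $x$ and $d$.
\qed\end{proof}

\section{Bounds on the size of the invariants}
\label{sec:bounds}

Residues determine an algebraic integer once we have a bound on its conjugates.

\begin{lemma}
\label{lem:recover}
Let $\xi$ be a root of unity of order $\rho\geq1$, and suppose that all conjugates
of $b\in\Z[\xi]$ have absolute value at most $H$. If $Q>2\rho H$ is an integer,
then $b$ can be computed from $b$ modulo $Q$ in time polynomial in $\rho$ and
$\log Q$.
\end{lemma}

\begin{proof}
The traces $\operatorname{Tr}(b\xi^{-k})$ are integers of absolute value at most
$\rho H$, and we know them modulo $Q$. So we know them exactly. By orthogonality
of characters, $b=\rho^{-1}\sum_{k=0}^{\rho-1}\operatorname{Tr}(b\xi^{-k})\,\xi^k$.
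\qed\end{proof}

\subsection{Values at roots of unity}

The following bound does not depend on the input triangulation. The argument is
that of \cite{DK}, which we apply to all Galois conjugates.

\begin{proposition}
\label{prop:values}
Let $r$ be odd and $\kappa=\kappa(M)$. Then $Z_\xi(M)\leq r^{O(r\kappa)}$ for every
primitive $r$-th root of unity $\xi$, and $\dim H_1(M,\F_p)\leq\kappa+1$ for every
prime $p$.
\end{proposition}

\begin{proof}
Let $N\subseteq M$ be a link exterior with $\kappa$ tetrahedra. Its dual graph has
at most $\kappa+1$ independent cycles. These generate $H_1(N)$, which surjects onto
$H_1(M)$. This proves the second claim.

Since $r$ is odd, $\xi=e^{2\pi iq/r}$ for some even $q$. Let $X$ be any closed
manifold with $n'$ tetrahedra. Theorem~\ref{thm:split} and (\ref{eq:statesum}) give
$Z_\xi(X)\leq2D^2\,\tv_{r,q}(X)\leq r^{O(rn')}$. This settles the case $N=M$.

Otherwise we use the $SO(3)$ topological quantum field theory \cite{BHMV}, whose
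value on a closed manifold $X$ has modulus $|\tau_X(\xi)|/D$. For every $\xi$, the
Hermitian form on the space of a torus is positive definite, because the solid
tori with coloured cores form an orthonormal basis. The same then holds for
$\partial N$, which is a union of tori. The manifold $N$ defines a vector $v$ in
this space, and the filling solid tori define a unit vector. Their inner product
has modulus $|\tau_M(\xi)|/D$. Moreover $\|v\|^2=|\tau_{N'}(\xi)|/D$, where $N'$ is
the double of $N$. By the Cauchy-Schwarz inequality,
$Z_\xi(M)\leq D\,Z_\xi(N')^{1/2}$. Finally, $N'$ has a triangulation with $2\kappa$
tetrahedra.
\qed\end{proof}

\subsection{Taylor coefficients for homology spheres}

For composite degrees we also need to bound the Taylor coefficients of $F_M$. To
use Theorem~\ref{thm:habiro}(ii) we must diagonalise a linking matrix over $\Z$,
which may create exponentially many crossings. However, the crossings can be kept
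within polynomially many blocks.

\begin{lemma}
\label{lem:blocks}
Let $M$ be a homology sphere. Then $M\#\Mbar$ is surgery on an algebraically split
link with $m=3g$ components and framings $\pm1$. This link has a diagram of size
$\exp((2n)^{O(1)})$ whose crossings lie in $(2n)^{O(1)}$ blocks.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:chainmail} the matrix $A$ is now unimodular, and the entries of
$A^{-1}$ have polynomially many bits. Changing the first half of the basis by
$A^{-1}$ replaces $A$ by the identity. Subtracting multiples of the first half
from the second then makes $A'$ diagonal, with entries $b\in\{0,1\}$. Now add $g$
distant unknots with framing $1$, which does not change the manifold. Each summand
$\left(\begin{smallmatrix}0&1\\1&b\end{smallmatrix}\right)\oplus(1)$ is congruent
over $\Z$ to $\operatorname{diag}(1,-1,1)$. So the linking matrix is diagonalised
by some $U\in GL_m(\Z)$ whose entries have polynomially many bits.

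The Hermite normal form algorithm of Kannan and Bachem \cite{KB} writes $U$ as a
product of polynomially many unimodular operations on pairs of rows, each with
polynomially many bits. By Euclid's algorithm, $U$ is then a product of
polynomially many elementary matrices $E_{ij}(a)$, with $a$ of polynomial bit
length, up to signs and permutations. Since $m\geq3$, we can use the commutator
relation $E_{ij}(ab)=[E_{il}(a),E_{lj}(b)]$. It writes $E_{ij}(2^k)$ as a product of
$O(k^2)$ matrices of the form $E_{i'j'}(\pm1)$. Hence, up to orienting and
renumbering components, $U$ is realised by polynomially many handle slides. Now
apply Lemma~\ref{lem:slides}(i).
\qed\end{proof}

\begin{proposition}
\label{prop:taylor}
There is an absolute constant $a$ with the following property. Let $M$ be a
homology sphere with an $n$-tetrahedron triangulation, and let $\xi$ be a root of
unity of order $\rho\geq1$. Then the first $T$ Taylor coefficients of $F_M$ at
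$t=\xi$ lie in $\Z[\xi]$, and all their conjugates have absolute value at most
\[
H(\rho,T)=\exp\bigl((2n\rho)^a\,T\log(T+1)\bigr).
\]
\end{proposition}

\begin{proof}
The coefficients are Taylor coefficients of an integer polynomial, so they lie in
$\Z[\xi]$. Their conjugates are the coefficients at the other primitive $\rho$-th
roots of unity. It therefore suffices to bound them at an arbitrary such $\xi$.

Take the diagram $L$ of Lemma~\ref{lem:blocks}, with $B$ blocks. Let $W\geq m$ be a
bound on its size which exceeds a suitable absolute constant. Put $K=\rho T$. For
$k\geq K$, the polynomial $\{k\}!$ vanishes to order at least $T$ at $\xi$. By
Theorem~\ref{thm:habiro}, we may therefore replace $F_M$ by the partial sum $F'$
over all $\kk$ with $\max k_i<K$. We estimate $F'$ on the circle
\[
|t-\xi|=\varepsilon,\qquad\varepsilon=(3WK)^{-2\rho-4},
\]
using a fixed branch of $t^{1/4}$. On this circle, every power of $t$ with exponent
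$O((WK)^3)$ has modulus between $1/2$ and $2$. Consequently $|\{i\}|\leq3$ for
$i\leq WK$, and $|\{i\}|\leq4i\varepsilon$ if in addition $\rho$ divides $i$. Also
$|t^i-1|\geq\varepsilon/2$ for $0<i<K$, whether or not $\xi^i=1$. Thus
\begin{equation}
\label{eq:brace}
|\{k\}!|\leq3^k(2WK\varepsilon)^{\lfloor k/\rho\rfloor}\quad(k\leq WK),
\qquad\qquad|\{i\}|\geq\varepsilon/4\quad(0<i<K).
\end{equation}

We first bound $J_L(V_{l_1},\dots,V_{l_m})$ for $l_i\leq K$, using the state sum
in the standard weight bases \cite{KM}. By naturality of the braiding, a block
acts by a single $R$-matrix, or its inverse, on the tensor product of its two
bundles. The $R$-matrix is
\[
t^{H\otimes H/4}\sum_{k\geq0}t^{k(k-1)/4}\,\{k\}!\;E^{(k)}\otimes F^{(k)},
\]
where $H$ acts by the weight and $E^{(k)},F^{(k)}$ are the divided powers. Its
inverse has the same form, up to signs and monomials. A bundle has at most $W$
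strands, so only terms with $k\leq WK$ act non-trivially.

By the coproduct formula, $E^{(k)}$ acts on a bundle as a sum of at most $W^k$
terms, one for each way to distribute $k$ among the strands. A strand which
receives $k'$ has its weight shifted accordingly. It contributes a signed monomial
times a coefficient $\qbin{l}{k'}$ with $l<K$. The latter is a sum of at most
$K^{k'}$ monomials. The same holds for $F^{(k)}$, and for strands of either
orientation. Local extrema contribute monomials.

Once we fix $k$ and the two distributions at each block, a state is determined by
one weight on each component. There are at most $K^m$ choices for these weights.
Apart from the factors $\{k\}!$, the total exponent of $t$ in any term is
$O((WK)^3)$. So (\ref{eq:brace}) gives
\[
|J_L(V_{l_1},\dots,V_{l_m})|
\leq2K^m\Bigl(\sum_{k}3^k(WK)^{2k}(2WK\varepsilon)^{\lfloor k/\rho\rfloor}\Bigr)^{B}
\leq2K^m\bigl(2\rho\,(3WK)^{2\rho}\bigr)^B .
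\]
For the last step, group the terms by $\lfloor k/\rho\rfloor$ and note that
$(3WK)^{2\rho}\cdot2WK\varepsilon\leq1/2$.

Passing from $L$ to $L^0$ multiplies this by a monomial with exponent at most
$mK^2$. For $k<K$, the colour $P_k$ is a combination of $V_1,\dots,V_K$ whose
coefficients have total absolute value at most $5^K$. By (\ref{eq:brace}),
dividing by the $\{k_i\}!$ costs a factor of at most $(4/\varepsilon)^{mK}$. There
are $K^m$ terms in $F'$. Finally, Cauchy's estimate bounds the first $T$ Taylor
coefficients by $\varepsilon^{-T}\max|F'|$. The logarithm of this bound is
\[
O\bigl((mK+B)\,\rho\log(3WK)\bigr).
\]
The claim follows, because $K=\rho T$ and $m$, $B$ and $\log W$ are polynomially
bounded in $n$.
\qed\end{proof}

\section{Homology spheres of bounded drilled complexity}
\label{sec:models}

Fix an integer $\kappa$. We show that for homology spheres with
$\kappa(M)\leq\kappa$, a bounded number of the coefficients $\lambda_j(M)$ control
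all the others. We work modulo large primes, where finitely many manifolds can
stand in for the whole class.

For a link $L\subset S^3$ with $m$ components and $x\in\Z^m$, let $M_{L,x}$ be the
surgery on $L$ with framings $x$. Let $\Delta_L(x)$ be the determinant of the
linking matrix, so that $|H_1(M_{L,x})|=|\Delta_L(x)|$ when this is non-zero. Given
a set $\mathcal L$ of links, a \emph{$p$-model} is a manifold $M_{L,x}$ with
$L\in\mathcal L$, $x\in\{0,\dots,p-1\}^m$ and $p\nmid\Delta_L(x)$.

\begin{lemma}
\label{lem:models}
There is a finite set $\mathcal L$, depending only on $\kappa$, with the following
property. Let $M$ be a homology sphere with $\kappa(M)\leq\kappa$, and let $\xi$
have prime order $p\geq5$. Then some $p$-model $M'$ satisfies
$Z_\xi(M')=Z_\xi(M)$.
\end{lemma}

\begin{proof}
There are finitely many link exteriors $N$ with at most $\kappa$ tetrahedra. Each
is obtained from the exterior of a link $L'\subset S^3$ by integral surgery on a
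further link $L''$. Form $L$ from $L'\cup L''$ by attaching a chain of three
meridional unknots to each component of $L'$. Let $\mathcal L$ consist of one such
link for each $N$.

Put $S(x)=\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$. Surgery on a
component of $L'$ and its chain, with framings $x_1,\dots,x_4$, is the Dehn filling
with gluing matrix $S(x_1)\cdots S(x_4)$. Every element of $SL_2(\F_p)$ is such a
product. Indeed,
\[
S(x_1)S(x_2)S(x_3)=
\begin{pmatrix}*&1-x_1x_2\\x_2x_3-1&-x_2\end{pmatrix}
\]
takes every value whose lower right entry is non-zero. Any element acquires such
an entry when multiplied by $S(x_4)^{-1}$ for a suitable $x_4$.

The manifold $M$ is a Dehn filling of some $N$. Replace each gluing matrix by a
product $S(x_1)\cdots S(x_4)$ congruent to it modulo $p$. This does not change the
homology with coefficients in $\F_p$. It does not change $|\tau(\xi)|$ either,
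because the projective unitary action of $SL_2(\Z)$ on the space of the torus
factors through $SL_2(\F_p)$ \cite{NS}. Finally, reduce all framings modulo $p$.
This changes neither $\br{L}$ nor $\Delta_L$ modulo $p$, and by (\ref{eq:Z}) it
preserves $Z_\xi$.
\qed\end{proof}

\begin{lemma}
\label{lem:rational}
Let $L$ have $m$ components. There are polynomials $f_j\in\Q[x_1,\dots,x_m]$ of
degree at most $(3m+4)j$ such that
\[
\lambda_j(M_{L,x})=f_j(x)/\Delta_L(x)^{3j+2}\qquad\text{whenever }\Delta_L(x)\neq0.
\]
The coefficients of $f_j$ are $p$-integral for every prime $p>(3m+4)(j+1)$.
\end{lemma}

\begin{proof}
The manifold $M_{L,x}\#\overline{M_{L,x}}$ is surgery on the distant union of $L$
and its mirror image, with framings $x$ and $-x$. The linking matrix $\Lambda$ has
$m$ positive and $m$ negative eigenvalues. So the signature correction in the
\AA rhus integral \cite{Aarhus} does not depend on $x$.

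The rest of the \AA rhus integral is obtained as follows. Write the symmetrised
Kontsevich integral as $\exp(\frac12\sum\Lambda_{ab}\,\mathrm{strut}_{ab})\sqcup Y$,
where $Y$ contains no struts. Then glue the legs of $Y$ in pairs, weighted by the
entries of $-\Lambda^{-1}$. A change of framing multiplies the Kontsevich integral
by the exponential of a multiple of an isolated chord. So the coefficients of $Y$
in degree $e$ are polynomials in $x$ of degree at most $e$.

A graph with at most $2j$ vertices can only arise from a diagram in $Y$ with at
most $2j$ trivalent vertices. As there are no struts, such a diagram has at most
$6j$ legs and degree at most $4j$. So the coefficient of the graph is a sum of
terms, each being a polynomial of degree at most $4j$ times at most $3j$ entries
of $\Lambda^{-1}$. These entries are polynomials of degree less than $m$ divided by
$\Delta_L(x)$. The first claim now follows from Theorem~\ref{thm:lmo}, since the
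first homology has order $\Delta_L(x)^2$.

Suppose that $f_j$ is not $p$-integral. Multiply it by the least power of $p$
which makes it so, and reduce modulo $p$ to a polynomial $\bar f\neq0$. If
$p\nmid\Delta_L(x)$, then $f_j(x)$ is $p$-integral by Theorem~\ref{thm:le}(ii), and
so $\bar f(x)=0$. Hence $\bar f\Delta_L$ vanishes on all of $\F_p^m$. But
$\Delta_L$ contains the monomial $x_1\cdots x_m$ with coefficient one. So
$\bar f\Delta_L$ is a non-zero polynomial over $\F_p$ of degree less than $p$, which
is a contradiction.
\qed\end{proof}

\begin{proposition}
\label{prop:determined}
There are constants $d_0$ and $c_0>d_0+4$, depending only on $\kappa$, with the
following property. Let $j\geq0$, and let $p>c_0(j+1)$ be prime. If two $p$-models
have the same coefficients $\lambda_0,\dots,\lambda_{d_0-1}$ modulo $p$, then they
have the same coefficient $\lambda_j$ modulo $p$.
\end{proposition}

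\begin{proof}
Since $\mathcal L$ is finite, it suffices to treat one pair $L,L'\in\mathcal L$ and
then take the largest constants. Consider the Noetherian ring
$R=\Z[x,x'][1/\Delta_L(x)\Delta_{L'}(x')]$. By Lemma~\ref{lem:rational}, the
differences $g_j=\lambda_j(M_{L,x})-\lambda_j(M_{L',x'})$ are given by elements of
$R\otimes\Q$. The ideal $I\subseteq R\otimes\Q$ generated by all of them is
generated by $g_0,\dots,g_{d_0-1}$ for some $d_0$.

The ideal $I\cap R$ of $R$ is also finitely generated. Hence there is an integer
$b\geq1$ such that $g_0,\dots,g_{d_0-1}$ lie in $R[1/b]$ and generate an ideal of
$R[1/b]$ containing $I\cap R$. Choose $c_0$ larger than $b$, than $d_0+4$, and than
the constants $3m+4$ of Lemma~\ref{lem:rational}.

Let $p>c_0(j+1)$. Then $g_j$ has $p$-integral coefficients, so a multiple of $g_j$
by an integer prime to $p$ lies in $I\cap R$. Thus $g_j$ is a combination of
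$g_0,\dots,g_{d_0-1}$ with coefficients in $R\otimes\Z_{(p)}$. At a pair of
$p$-models these coefficients take $p$-integral values. So if
$g_0,\dots,g_{d_0-1}$ vanish there modulo $p$, then so does $g_j$.
\qed\end{proof}

\begin{corollary}
\label{cor:ohtsuki}
Given $T\geq1$ and an $n$-tetrahedron triangulation of a homology sphere $M$ with
$\kappa(M)\leq\kappa$, the integers $\lambda_0(M),\dots,\lambda_{T-1}(M)$ can be
computed in time $(2nT)^{c}$, where $c$ depends only on $\kappa$.
\end{corollary}

\begin{proof}
Let $p>c_0T$ be prime, and let $\xi$ have order $p$. Here $\beta=0$, so
Theorem~\ref{thm:padic} computes $Z_\xi(M)$ modulo $\pp^{d_0}$ in time
$(np)^{O(d_0)}$. There are polynomially many $p$-models. For each of them we
compute $Z_\xi$ exactly by (\ref{eq:Z}). This takes time polynomial in $p$, since
the state sum of a fixed link diagram has a bounded number of indices, each with
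fewer than $p$ values.

Choose any $p$-model $M''$ with $Z_\xi(M'')\equiv Z_\xi(M)$ modulo $\pp^{d_0}$. One
exists, namely the model $M'$ of Lemma~\ref{lem:models}. By (\ref{eq:congr}) and
Proposition~\ref{prop:determined},
\[
\lambda_j(M'')\equiv\lambda_j(M')\equiv\lambda_j(M)\pmod p\qquad\text{for all }j<T.
\]
As $T\leq p-1$, we can read these residues from $Z_\xi(M'')$.

By Proposition~\ref{prop:taylor} we have $|\lambda_j(M)|\leq H(1,T)$. We repeat the
computation for the first $\lceil\log H(1,T)\rceil+1$ primes above $c_0T$, whose
product exceeds $2H(1,T)$. These primes are polynomially bounded in $n$ and $T$.
The Chinese remainder theorem now gives the integers $\lambda_j(M)$.
\qed\end{proof}

\section{Polynomial time algorithms for $\tv_{r,q}$}
\label{sec:algo}

We now assemble the algorithms. By Theorem~\ref{thm:JT}, each statement applies to
hyperbolic manifolds of volume at most $V$, with $\kappa=O(V)$. This gives results
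(i) to (iii) of the introduction.

\subsection{An algorithm for odd prime powers $r$}

\step{Input:} An odd prime power $r=p^e$, integers $q$ and $\kappa$, and a
triangulation $\tri$ of a manifold $M$ with $\kappa(M)\leq\kappa$.

\step{1.} Compute $\beta=\dim H_1(M,\F_p)$ and $\tv_{3,q'}(M)$.

\step{2.} Let $H=r^{O(r\kappa)}$ be the bound on the conjugates of $Y_\xi(M)$ given by
Proposition~\ref{prop:values}. Let $u$ be the least integer with $p^u>2rH$.

\step{3.} Compute $Y_\xi(M)$ modulo $\pp^{u\varphi(r)}$ by Theorem~\ref{thm:padic},
and recover $Y_\xi(M)$ by Lemma~\ref{lem:recover}.

\step{4.} Return $D^{-2\beta-2}\,\tv_{3,q'}(M)\,Y_\xi(M)$.

\begin{theorem}
\label{thm:primepower}
Let $r$ be an odd prime power, and let $M$ be a closed orientable $3$-manifold with
$\kappa(M)\leq\kappa$. Given $\kappa$ and any $n$-tetrahedron triangulation of $M$,
the algorithm computes $\tv_{r,q}(M)$ in time $(nr)^{O(\kappa r^2\log r)}$.
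\end{theorem}

\begin{proof}
We have $\beta\leq\kappa+1$, and $D^2\leq r^3$ at every primitive $r$-th root of
unity. So Proposition~\ref{prop:values} does bound all conjugates of
$Y_\xi(M)=D^{2\beta}Z_\xi(M)$ by $r^{O(r\kappa)}$. Since
$\pp^{u\varphi(r)}=p^u\Z[\xi]$, Lemma~\ref{lem:recover} applies in Step~3. The output
is correct by Theorem~\ref{thm:split}. The running time is dominated by
Theorem~\ref{thm:padic} with $d=u\varphi(r)=O(\kappa r^2\log r)$.
\qed\end{proof}

\subsection{An algorithm for homology spheres and arbitrary $r$}

Write $r=p_1^{e_1}\cdots p_\omega^{e_\omega}$, where $\omega=\omega(r)$. Decompose
$\xi$ as a product of roots of unity of orders $p_i^{e_i}$, and let $\xi_i$ be the
product of the first $i$ factors. Thus $\xi_0=1$ and $\xi_\omega=\xi$. The
$\varphi(p_i^{e_i})$-th power of $\pi_i=\xi_i-\xi_{i-1}$ is $p_i$ times a unit. In
particular, $\pi_i^{\,r}$ is divisible by $p_i$ in $\Z[\xi_i]$. Let $a_{i,j}$ be the
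$j$-th Taylor coefficient of $F_M$ at $\xi_i$.

\step{Input:} Integers $r$ and $q$, and a triangulation $\tri$ of a homology sphere
$M$ with $\kappa(M)\leq\kappa$. The bound $\kappa$ is fixed.

\step{1.} Put $T_\omega=1$. For $i=\omega,\dots,1$, let $u_i$ be the least integer with
$2^{u_i}>2rH(r,T_i)$, and put $T_{i-1}=T_i+ru_i$.

\step{2.} Compute $a_{0,j}=\lambda_j(M)$ for $j<T_0$ by Corollary~\ref{cor:ohtsuki}.

\step{3.} For $i=1,\dots,\omega$ and all $j<T_i$, compute the right hand side of
\begin{equation}
\label{eq:reexpand}
a_{i,j}\equiv\sum_{j\leq l<T_{i-1}}\binom lj\,a_{i-1,l}\;\pi_i^{\,l-j}
\pmod{p_i^{u_i}},
\end{equation}
and recover $a_{i,j}$ by Lemma~\ref{lem:recover}.

\step{4.} Return $a_{\omega,0}\,|1-\xi|^2/2r$.

\begin{theorem}
\label{thm:spheres}
For every $\kappa$ there is a constant $c$ with the following property. Given any
$r$ and $q$, and any $n$-tetrahedron triangulation of a homology sphere $M$ with
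$\kappa(M)\leq\kappa$, the algorithm computes $\tv_{r,q}(M)$ in time
$(nr)^{c\,\omega(r)}$.
\end{theorem}

\begin{proof}
Represent $F_M$ by a polynomial in $\Z[t]$ modulo $(1-t)\cdots(1-t^k)$. Take $k$ so
large that its first $T_0$ Taylor coefficients at every $\xi_i$ are those of $F_M$.
For this polynomial, (\ref{eq:reexpand}) without the upper limit is the exact
formula for moving the centre of expansion from $\xi_{i-1}$ to $\xi_i$. All its
Taylor coefficients are algebraic integers, and the omitted terms have
$l-j>ru_i$. So the omitted terms are divisible by $p_i^{u_i}$, which proves
(\ref{eq:reexpand}). By Proposition~\ref{prop:taylor} and the choice of $u_i$,
Lemma~\ref{lem:recover} recovers $a_{i,j}$. The output is correct by (\ref{eq:tvF}),
since $a_{\omega,0}=F_M(\xi)$.

For the running time, note that $T_{i-1}\leq(2nr)^{O(1)}\,T_i\log(T_i+1)$ and
$\omega\leq\log_2r$. By induction, $T_{\omega-i}\leq(2nr)^{a'i}$ for an absolute
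constant $a'$. Every step takes time polynomial in $n$, $r$ and $T_0$, with an
exponent that depends only on $\kappa$.
\qed\end{proof}

\subsection{Distinguishing homology spheres}

Turaev-Viro invariants are mostly used to tell manifolds apart, and a priori there
is no degree at which one may stop trying. For homology spheres of bounded drilled
complexity there is one, and the whole family of invariants can be tested at once.

\begin{theorem}
\label{thm:compare}
For every $\kappa$ there are constants $d_0$ and $c$ with the following property.
Let $M$ and $M'$ be homology spheres of drilled complexity at most $\kappa$,
triangulated with at most $n$ tetrahedra. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\tv_{r,q}(M)=\tv_{r,q}(M')$ for all $r$ and $q$;
\item $\tv_{p,1}(M)=\tv_{p,1}(M')$ for all odd primes $p\leq(2n)^c$;
\item $\lambda_j(M)=\lambda_j(M')$ for all $j<d_0$.
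\end{enumerate}
These conditions can be tested from the triangulations in time $(2n)^c$.
\end{theorem}

\begin{proof}
Take $d_0$ from Proposition~\ref{prop:determined}. Clearly (i) implies (ii).

Assume (ii). By (\ref{eq:tvF}) and (\ref{eq:congr}), for $j<d_0$ the difference
$\lambda_j(M)-\lambda_j(M')$ is divisible by every odd prime $p$ with
$d_0<p\leq(2n)^c$. By Proposition~\ref{prop:taylor}, its absolute value is at most
$2H(1,d_0)$. By Chebyshev's estimate, the product of these primes is larger than
this if $c$ is large enough in terms of $\kappa$. This proves (iii).

Assume (iii) and fix $j$. For a prime $p>c_0(j+1)$, replace $M$ and $M'$ by
$p$-models as in Lemma~\ref{lem:models}. By (\ref{eq:congr}), this changes neither
$\lambda_j$ nor $\lambda_0,\dots,\lambda_{d_0-1}$ modulo $p$. So
Proposition~\ref{prop:determined} gives $\lambda_j(M)\equiv\lambda_j(M')$ modulo $p$.
This holds for all large $p$, and hence $\lambda_j(M)=\lambda_j(M')$. By
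Theorem~\ref{thm:habiro}(iii) we get $F_M=F_{M'}$, and (i) follows from
(\ref{eq:tvF}).

Finally, Corollary~\ref{cor:ohtsuki} with $T=d_0$ tests (iii) in polynomial time.
\qed\end{proof}

Taking $M'=S^3$ gives a statement about the experiment of \cite{MS15}. If a
hyperbolic homology sphere of volume at most $V$ is distinguished from the
$3$-sphere by any Turaev-Viro invariant at all, then it is distinguished by one of
prime degree polynomially bounded in $n$. By Theorem~\ref{thm:spheres}, such a
degree and the value of the invariant can be found in polynomial time from any
triangulation.

\begin{thebibliography}{99}

\bibitem{BN}
D.~Bar-Natan.
Polynomial invariants are polynomial.
{\em Math. Res. Lett.}, 2:239--246, 1995.

\bibitem{Aarhus}
D.~Bar-Natan, S.~Garoufalidis, L.~Rozansky, and D.~P. Thurston.
The \AA rhus integral of rational homology 3-spheres I, II, III.
{\em Selecta Math.}, 8:315--339, 8:341--371, 2002, and 10:305--324, 2004.

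\bibitem{BHMV}
C.~Blanchet, N.~Habegger, G.~Masbaum, and P.~Vogel.
Topological quantum field theories derived from the Kauffman bracket.
{\em Topology}, 34:883--927, 1995.

\bibitem{BMS}
B.~A. Burton, C.~Maria, and J.~Spreer.
Algorithms and complexity for Turaev-Viro invariants.
In {\em Proceedings of ICALP 2015}, pages 281--293. Springer, 2015.

\bibitem{CM00}
T.~D. Cochran and P.~Melvin.
Finite type invariants of 3-manifolds.
{\em Invent. Math.}, 140:45--100, 2000.

\bibitem{CM01}
T.~D. Cochran and P.~Melvin.
Quantum cyclotomic orders of 3-manifolds.
{\em Topology}, 40:95--125, 2001. arXiv:math/9809129.

\bibitem{DMS}
C.~Delaney, C.~Maria, and E.~Samperton.
An algorithm for Tambara-Yamagami quantum invariants of 3-manifolds,
parameterized by the first Betti number.
arXiv:2311.08514, 2023.

\bibitem{DK}
R.~Detcherry and E.~Kalfagianni.
Gromov norm and Turaev-Viro invariants of 3-manifolds.
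arXiv:1705.09964, 2017.

\bibitem{DKY}
R.~Detcherry, E.~Kalfagianni, and T.~Yang.
Turaev-Viro invariants, colored Jones polynomials, and volume.
{\em Quantum Topol.}, 9:775--813, 2018.

\bibitem{EM}
H.~Ennes and C.~Maria.
Hardness of computation of quantum invariants on 3-manifolds with restricted
topology.
arXiv:2503.02814, 2025.

\bibitem{Galindo}
C.~Galindo.
A complexity dichotomy for quantum invariants of 3-manifolds.
arXiv:2605.06984, 2026.

\bibitem{Hab04}
K.~Habiro.
Cyclotomic completions of polynomial rings.
{\em Publ. Res. Inst. Math. Sci.}, 40:1127--1146, 2004.

\bibitem{Hab08}
K.~Habiro.
A unified Witten-Reshetikhin-Turaev invariant for integral homology spheres.
{\em Invent. Math.}, 171:1--81, 2008.

\bibitem{KB}
R.~Kannan and A.~Bachem.
Polynomial algorithms for computing the Smith and Hermite normal forms of an
integer matrix.
{\em SIAM J. Comput.}, 8:499--507, 1979.

\bibitem{KM}
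R.~Kirby and P.~Melvin.
The 3-manifold invariants of Witten and Reshetikhin-Turaev for
$\mathrm{sl}(2,\mathbf C)$.
{\em Invent. Math.}, 105:473--545, 1991.

\bibitem{KR}
T.~Kobayashi and Y.~Rieck.
A linear bound on the tetrahedral number of manifolds of bounded volume (after
J\o rgensen and Thurston).
{\em Contemp. Math.}, 560:27--42, 2011.

\bibitem{KS}
A.~Kricker and B.~Spence.
Ohtsuki's invariants are of finite type.
{\em J. Knot Theory Ramifications}, 6:583--597, 1997.

\bibitem{Kup}
G.~Kuperberg.
Identifying lens spaces in polynomial time.
{\em Algebr. Geom. Topol.}, 18:767--778, 2018.

\bibitem{KLO}
T.~Kuriya, T.~T.~Q. Le, and T.~Ohtsuki.
The perturbative invariants of rational homology 3-spheres can be recovered from
the LMO invariant.
{\em J. Topol.}, 5:458--484, 2012.

\bibitem{Le}
T.~T.~Q. Le.
Strong integrality of quantum invariants of 3-manifolds.
{\em Trans. Amer. Math. Soc.}, 360:2941--2963, 2008. arXiv:math/0512433.

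\bibitem{MP}
C.~Maria and J.~S. Purcell.
Treewidth, crushing and hyperbolic volume.
{\em Algebr. Geom. Topol.}, 19:2625--2652, 2019.

\bibitem{MS15}
C.~Maria and J.~Spreer.
Admissible colourings of 3-manifold triangulations for Turaev-Viro type
invariants.
arXiv:1512.04648, 2015.

\bibitem{MS20}
C.~Maria and J.~Spreer.
A polynomial-time algorithm to compute Turaev-Viro invariants $\mathrm{TV}_{4,q}$
of 3-manifolds with bounded first Betti number.
{\em Found. Comput. Math.}, 20:1013--1034, 2020.

\bibitem{NS}
S.-H. Ng and P.~Schauenburg.
Congruence subgroups and generalized Frobenius-Schur indicators.
{\em Comm. Math. Phys.}, 300:1--46, 2010.

\bibitem{Oh96}
T.~Ohtsuki.
A polynomial invariant of rational homology 3-spheres.
{\em Invent. Math.}, 123:241--257, 1996.

\bibitem{Oh00}
T.~Ohtsuki.
The perturbative $SO(3)$ invariant of rational homology 3-spheres recovers from
the universal perturbative invariant.
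{\em Topology}, 39:1103--1135, 2000.

\bibitem{PP}
T.~M. Przytycka and J.~H. Przytycki.
Subexponentially computable truncations of Jones-type polynomials.
{\em Contemp. Math.}, 147:63--108, 1993.

\bibitem{Roberts}
J.~Roberts.
Skein theory and Turaev-Viro invariants.
{\em Topology}, 34:771--787, 1995.

\bibitem{Roz}
L.~Rozansky.
On $p$-adic properties of the Witten-Reshetikhin-Turaev invariant.
arXiv:math/9806075, 1998.

\bibitem{TV}
V.~G. Turaev and O.~Y. Viro.
State sum invariants of 3-manifolds and quantum $6j$-symbols.
{\em Topology}, 31:865--902, 1992.

\end{thebibliography}

\end{document}
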